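\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gric}{\mathrm{GRic}}
\newcommand{\redu}{\mathrm{red}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\on{div}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\title[Dirac relations, Ricci flow, and T-duality]{Dirac relations, generalized Ricci flow, and T-duality beyond Poisson-Lie}
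\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every T-duality of closed Riemannian targets given by a compact Dirac relation is compatible with the string background equations and, for a short time, with the generalized Ricci flow. No symmetry and no relation between the dilatons is assumed. The dual dilaton is a Radon transform of the original one, and the Dirac relation moves along the Ricci flow by a parabolic flow of its own. Both results rest on formulas comparing the curvatures of the two sides, valid for all Courant algebroids and all signatures. Round spheres provide examples which are not of Poisson-Lie type. We also extend the compatibility theorems for dressing cosets to gauge algebras without an invariant complement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two $\sigma$-models with targets $(M_1,g_1,H_1)$ and $(M_2,g_2,H_2)$ can be glued along a curve in the worldsheet. The gluing data are a submanifold $N\subset M_1\times M_2$, with projections $p_i:N\to M_i$, and a 2-form $\omega$ on $N$ such that
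$$d\omega=p_1^*H_1-p_2^*H_2.$$
In terms of Courant algebroids (CAs), the targets are generalized metrics $V^i_+\subset E_i$ and $(N,\omega)$ is a Dirac relation $C$ between $E_1$ and $E_2$. If $C$ identifies $V_+^1$ with $V_+^2$ we call it a \emph{T-duality}. In physics it is also known as a classical topological defect \cite{KaSe,DW}.

\v Severa and Valach \cite{SV} proved that Poisson-Lie (PL) T-duality \cite{KS}, together with its equivariant version \cite{KS2}, is compatible with the generalized Ricci flow and with the string background equations. They left two problems open. The first \cite[Remark 5.9]{SV} is to treat T-dualities given by arbitrary Dirac relations, and to find examples which are not of (equivariant) PL type. The second \cite[Remark 5.21]{SV} is to treat dressing cosets without assuming that the gauge algebra has an invariant complement in the degenerate generalized metric.

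Our answer to the first problem starts from the following observation. Any two divergences $\dv_i$ on $E_i$ (for instance two dilatons) induce divergences on $C$, and these differ by a section $\kappa$ of $C$. This section accounts for the whole difference between the two sides (Theorem \ref{thm:curv}):
$$\gric_2-\gric_1=-\la[\kappa_+,\cdot\,],\cdot\,\ra,\qquad
\cR_2-\cR_1=(\dv_1+\dv_2)\kappa_+,\qquad D_2-D_1=\tfrac12\kappa.$$
Here $\cR$ is the generalized scalar curvature and $D$ the generating Dirac operator.

In general no choice of the divergences makes $\kappa$ vanish, or even makes the two Ricci tensors agree. We show this for a family of self-dualities of round spheres, which are therefore not of PL type. Our main results say that for closed Riemannian targets and compact $N$ the compatibility holds nevertheless.
\begin{itemize}
\item A Radon transform $K$ of half-densities intertwines the generalized Laplacians, and the two targets have the same Perelman invariant. If $(V^1_+,\sigma)$ solves the string background equations, critical or not, then so does $(V^2_+,K\sigma)$ (Theorem \ref{thm:dil}).
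\item If both targets evolve by the generalized Ricci flow, they remain T-dual for a short time, through a Dirac relation moving with the velocity $\kappa_--\kappa_+$. If $\kappa$ vanishes initially and the dilatons follow their natural flow, the relation stays fixed as long as the flows exist (Theorem \ref{thm:flow}).
\end{itemize}
The second problem is settled in Theorem \ref{thm:dress}: any complement can be used, provided the divergence is corrected by an explicit trace.

The closest earlier work, besides \cite{SV}, is by De Fraja, Marotta, and Szabo, who use the CA relations of \cite{Vy,DMS1}. They show in \cite{DMS2} that related divergences give related curvatures, which corresponds to the case $\kappa=0$ of our first two formulas. They construct such divergences, and dual Ricci flows, under invariance assumptions, extending the results of \cite{St,GF} on torus bundles. Dirac operators for their T-duality relations are treated in \cite{DMS3}. Dressing cosets were studied by the methods of double field theory in \cite{Sa,BHPZ}. We use Vaisman's metric algebroids \cite{Va}, whose curvatures and Dirac operators were studied in \cite{CMWY,CMW}. The role of unimodularity in Section 4 was anticipated in \cite[Remark 5.9]{SV}. Our flow of Dirac relations is modelled on the mean curvature flow of branes \cite{BS}, and Theorem \ref{thm:flow} on Smoczyk's theorem that the mean curvature flow preserves the Lagrangian condition \cite{Sm}.

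The flow of $C$ can become singular before the Ricci flows do. We do not know whether some other T-duality always survives.

Section 2 fixes the notation and Section 3 contains the comparison formulas. The dilaton is the subject of Section 4, and the Ricci flow of Section 5. Section 6 deals with dressing cosets and Section 7 with spheres.

\section{Courant algebroids and Dirac relations}

Here we collect the facts that we use from \cite{SV}, and attach a metric algebroid to a Dirac relation.

\subsection{Metric algebroids}
A \emph{metric algebroid} \cite{Va} is a vector bundle $A\to N$ with a non-degenerate symmetric pairing, an anchor $\rho:A\to TN$, and an $\R$-bilinear bracket on $\Gamma(A)$, such that
\begin{gather*}
[u,fv]=f[u,v]+(u\cdot f)v,\qquad [u,v]+[v,u]=\rho^td\la u,v\ra,\\
u\cdot\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra,
\end{gather*}
where $u\cdot f=\rho(u)f$. A CA is a metric algebroid satisfying the Jacobi identity.

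A \emph{frame} is a local basis $e_\alpha$ with $\la e_\alpha,e_\beta\ra=\pm\delta_{\alpha\beta}$. Indices are raised with the pairing. A frame gives a 3-form $c$ with components $c_{\alpha\beta\gamma}=\la[e_\alpha,e_\beta],e_\gamma\ra$. If $dv$ and $u\cdot v$ denote componentwise derivatives of a section $v$, the axioms give
\begin{equation}\label{br}
\la[u,v],w\ra=c(u,v,w)+\la u\cdot v,w\ra-\la v\cdot u,w\ra+\la w\cdot u,v\ra.
\end{equation}
Conversely, \eqref{br} defines a metric algebroid for any anchor and any 3-form $c$.

We set
$$\Phi(u,v):=[\rho u,\rho v]-\rho[u,v],\qquad \eta:=\rho\rho^t:T^*N\to TN,$$
and view $\eta$ also as a symmetric bivector. Both $\Phi$ and $\eta$ vanish in a CA. In general
\begin{equation}\label{Phi}
\Phi(u,fv)=f\Phi(u,v),\qquad \Phi(fu,v)=f\Phi(u,v)-\la u,v\ra\,\eta(df).
\end{equation}

A \emph{divergence} is an $\R$-linear map $\dv:\Gamma(A)\to C^\infty(N)$ with $\dv(fu)=f\dv u+u\cdot f$. A positive density $\mu$ gives the divergence $\dv_\mu u=\mu^{-1}\mathcal L_{\rho u}\mu$.

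Let $\te_\alpha$ be a second frame. Using derivatives in the frame $e_\alpha$, put
$$\theta_{\beta\gamma}:=\la d\te_\beta,\te_\gamma\ra,\qquad
\theta_{\alpha\beta\gamma}:=\theta_{\beta\gamma}(\rho\te_\alpha),\qquad
j_\alpha:=\theta^\beta{}_{\alpha\beta},\qquad j:=j_\alpha\te^\alpha.$$
Then \eqref{br} and the Leibniz rule give
\begin{equation}\label{change}
\begin{aligned}
\tilde c_{\alpha\beta\gamma}&=c(\te_\alpha,\te_\beta,\te_\gamma)+\theta_{\alpha\beta\gamma}+\theta_{\beta\gamma\alpha}+\theta_{\gamma\alpha\beta},\\
\dv\te_\alpha&=\la\te_\alpha,e^\beta\ra\dv e_\beta+j_\alpha.
\end{aligned}
\end{equation}

\subsection{Generalized metrics and curvature}
A \emph{generalized pseudometric} is a subbundle $V_+$ on which the pairing is non-degenerate. It is a \emph{generalized metric} if $V_+$ is positive definite and $V_-:=V_+^\perp$ is negative definite. The subscripts $\pm$ denote projections to $V_\pm$, or elements of $V_\pm$. A frame is \emph{adapted} if it consists of a frame $e_a$ of $V_+$ and a frame $e_{\bar a}$ of $V_-$. As in \cite{SV}, we set
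\begin{align}
\gric_{V_+,\dv}(a_+,b_-)&=\dv[b_-,a_+]_+-b_-\cdot\dv a_+-\Tr_{V_+}[[\,\cdot\,,b_-]_-,a_+]_+,\label{gric}\\
\cR_{V_+,\dv}&=(\dv e^a)(\dv e_a)+2e^a\cdot\dv e_a-\tfrac16c_{abc}c^{abc}-\tfrac12c_{ab\bar c}c^{ab\bar c},\label{scal}\\
D_{\dv}&=e^\alpha\bigl(\rho(e_\alpha)+\tfrac12\dv e_\alpha\bigr)-\tfrac16c_{\alpha\beta\gamma}e^\alpha e^\beta e^\gamma.\label{dirac}
\end{align}
The last operator acts on spinors, with the Clifford relation $uv+vu=\la u,v\ra$. For a positive half-density $\sigma$ we abbreviate the subscript $\dv_{\sigma^2}$ to $\sigma$.

We need the following facts about a CA $E\to M$ \cite[Sections 3 and 4, Remark 6.3]{SV}.
\begin{itemize}
\item[(F1)] $\gric$ is a tensor and $\cR$ is independent of the adapted frame. Moreover $\gric_{V_-,\sigma}(b_-,a_+)=\gric_{V_+,\sigma}(a_+,b_-)$.
\item[(F2)] $\cR_{V_+,\sigma}=\sigma^{-1}\Delta_{V_+}\sigma$, where $\Delta_{V_+}$ is a formally self-adjoint operator on half-densities with the leading term $4\rho(e^a)\rho(e_a)$. The sum $\Delta_{V_+}+\Delta_{V_-}$ is a locally constant function if $E$ is transitive, and is zero if $E$ is exact.
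\item[(F3)] The derivative of $S_E(V_+,\sigma)=-\frac12\int\sigma\Delta_{V_+}\sigma$ along a deformation $\varphi\in\Gamma(V_+\otimes V_-)$ of $V_+$ is $\int\gric_{V_+,\sigma}(\varphi)\,\sigma^2$.
\end{itemize}
The \emph{generalized string background equations} are $\gric=0$ and $\cR=0$. The \emph{generalized Ricci flow} is
\begin{equation}\label{flow}
\la\dot a_+,b_-\ra=-2\,\gric_{V_+,\dv}(a_+,b_-)
\end{equation}
for time-dependent sections $a_+$ of $V_+(t)$ and $b_-$ of $V_-(t)$. The factor is chosen so that $\dot g=-2\on{Ric}$ for an exact CA with $H=0$ and the Riemannian density.

\subsection{Dirac relations}
Let $E_i\to M_i$ ($i=1,2$) be CAs. Their product $E=\overline{E_1}\times E_2$ carries the pairing $\la u,v\ra_E=\la u_2,v_2\ra-\la u_1,v_1\ra$. A \emph{Dirac relation} with the support $N\subset M_1\times M_2$ (a non-empty submanifold) is a subbundle $C=C^\perp\subset E|_N$ with $\rho(C)\subset TN$, such that the sections of $E$ lying in $C$ along $N$ are closed under the bracket.

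\begin{defn}
A Dirac relation is \emph{non-degenerate} if it is the graph of an isomorphism $p_1^*E_1\to p_2^*E_2$. It is a \emph{T-duality} between generalized pseudometrics $V_+^i\subset E_i$ if this isomorphism sends $p_1^*V^1_+$ to $p_2^*V^2_+$.
\end{defn}

For generalized metrics, a T-duality is the same as a Dirac relation invariant under the pair of reflections in $V^1_+$ and $V^2_+$. Indeed, such a relation is a sum of Lagrangian subbundles of $\overline{V^1_\pm}\times V^2_\pm$, and these are graphs by definiteness.

For a non-degenerate $C$ we write $A$ for the bundle $C\cong p_1^*E_1\cong p_2^*E_2$, with the anchor of $C$ and the pairing $\la u,v\ra=\la u_1,v_1\ra=\la u_2,v_2\ra$.

\begin{prop}\label{prop:A}
There is a unique metric algebroid bracket on $A$ such that $[p_i^*u,p_i^*v]=p_i^*[u,v]$ for all $u,v\in\Gamma(E_i)$, for both $i=1$ and $i=2$.
\end{prop}
\begin{proof}
Define $[\,,]_i$ by \eqref{br}, using the pull-back of a frame of $E_i$ and of its 3-form. Since $dp_i\circ\rho$ is the anchor of $E_i$, we get $[p_i^*u,p_i^*v]_i=p_i^*[u,v]$, and this property determines $[\,,]_i$. Now apply \eqref{br} in the product frame of $E$ to sections $u,v,w$ lying in $C$ along $N$. All the derivatives are tangent to $N$, and we obtain
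$$0=\la[u,v],w\ra_E|_N=\la[u,v]_2,w\ra-\la[u,v]_1,w\ra.\qedhere$$
\end{proof}

A divergence $\dv_i$ on $E_i$ induces a unique divergence on $A$, denoted by the same symbol, with $\dv_i(p_i^*u)=p_i^*(\dv_iu)$.

\begin{defn}
The \emph{anomaly} of $(C,\dv_1,\dv_2)$ is the section $\kappa\in\Gamma(A)$ given by
$$\dv_2-\dv_1=\la\kappa,\cdot\,\ra.$$
\end{defn}

We put $\cF_i:=\ker dp_i\subset TN$. As $N$ is a submanifold of the product and the $E_i$ are CAs, we have
\begin{equation}\label{vert}
\cF_1\cap\cF_2=0,\qquad \Phi(p_i^*u,p_i^*v)\in\cF_i,\qquad \eta(p_i^*T^*M_i)\subset\cF_i.
\end{equation}

\begin{example}\label{ex:pull}
A \emph{CA-pullback} of $E_1$ along $\tau:M_2\to M_1$ is a CA structure on $E_2=\tau^*E_1$ for which $\tau^*$ preserves pairings and brackets and $d\tau$ intertwines the anchors. It gives a non-degenerate Dirac relation supported on the graph of $\tau$, with $A=E_2$, and $\kappa=0$ for $\dv_2=\tau^*\dv_1$. This is the setting of (non-equivariant) PL T-duality in \cite{SV}.
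\end{example}

\begin{example}\label{ex:exact}
Let $E_i=TM_i\oplus T^*M_i$ be exact, with the 3-forms $H_i$. Dirac relations correspond \cite{Gu} to pairs $(N,\omega)$ with $d\omega=p_1^*H_1-p_2^*H_2$, via
$$C=\bigl\{(p_{1*}Z+\alpha_1,\ p_{2*}Z+\alpha_2)\bigm| Z\in TN,\ p_2^*\alpha_2-p_1^*\alpha_1=\iota_Z\omega\bigr\}.$$
In particular $\rho:C\to TN$ is onto. The relation is non-degenerate iff both $p_i$ are submersions and $\omega$ restricts to a perfect pairing $\cF_1\times\cF_2\to\R$.
\end{example}

\section{Curvature and Dirac operators under T-duality}

The expressions \eqref{gric}--\eqref{dirac} make sense on any metric algebroid, but the first two are not tensorial there. We compute the error terms and show that they vanish on the algebroid of a T-duality.

\begin{lem}\label{lem:ma}
Let $A_+$ be a generalized pseudometric in a metric algebroid $A$ with a divergence $\dv$.
\begin{enumerate}
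\item $\gric$ is $C^\infty$-linear in $b_-$, and $\gric(fa_+,b_-)=f\,\gric(a_+,b_-)+\Phi(a_+,b_-)f$.
\item The values of \eqref{scal} in two adapted frames satisfy
$$\cR(\te)-\cR(e)=\theta^{ab}\bigl(\Phi(\te_a,\te_b)\bigr)+\tfrac12\eta(\theta_{ab},\theta^{ab}).$$
\item $D_{\dv}$ is independent of the frame.
\item If we add $\la\kappa,\cdot\,\ra$ to $\dv$, then $\gric(a_+,b_-)$, $\cR(e)$, and $D_{\dv}$ change by
$$-\la[\kappa_+,a_+],b_-\ra,\qquad 2\dv\kappa_++\la\kappa_+,\kappa_+\ra,\qquad \tfrac12\kappa.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $b_-$ is multiplied by $f$, the first term of \eqref{gric} and the trace both acquire the extra term $[b_-,a_+]_+\cdot f$, and these cancel. If $a_+$ is multiplied by $f$, the extra terms add up to
$$[b_-,a_+]_+\cdot f+a_+\cdot(b_-\cdot f)-b_-\cdot(a_+\cdot f)-[a_+,b_-]_-\cdot f=\Phi(a_+,b_-)f.$$

(2) As $c_{ab\bar c}c^{ab\bar c}=\la[e_a,e_b]_-,[e^a,e^b]_-\ra$, we can take $\te_{\bar a}=e_{\bar a}$. The first two terms of \eqref{scal} equal $2\dv h-\la h,h\ra$, where $h=(\dv e_a)e^a$. By \eqref{change} we have $\tilde h=h+j$, so these terms change by $2\te^a\cdot j_a+j^aj_a$. The Maurer-Cartan equation $d\theta_{ab}=\theta_a{}^c\wedge\theta_{cb}$ gives
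\begin{align*}
2\te^a\cdot j_a&=d\theta^{ab}(\rho\te_a,\rho\te_b)+\theta^{ab}([\rho\te_a,\rho\te_b])\\
&=-j^aj_a-\theta_{abc}\theta^{bca}+\tilde c_{ab\gamma}\theta^{\gamma ab}+\theta^{ab}\bigl(\Phi(\te_a,\te_b)\bigr).
\end{align*}
By \eqref{change}, the last two terms of \eqref{scal} change by
$$-\tilde c_{ab\gamma}\theta^{\gamma ab}+\theta_{abc}\theta^{bca}+\tfrac12\theta_{\gamma ab}\theta^{\gamma ab}.$$
The sum of the two changes is the stated expression.

(3) The componentwise derivative of spinors changes by $\frac12\theta_{\beta\gamma}\te^\beta\te^\gamma$. Hence $e^\alpha\rho(e_\alpha)$ changes by
$$\tfrac12\theta_{\alpha\beta\gamma}\te^\alpha\te^\beta\te^\gamma=\tfrac12\theta_{[\alpha\beta\gamma]}\te^\alpha\te^\beta\te^\gamma-\tfrac12j.$$
By \eqref{change}, the rest of \eqref{dirac} changes by the opposite amount.

(4) The change of $\gric$ is $\la\kappa_+,[b_-,a_+]\ra-b_-\cdot\la\kappa_+,a_+\ra=-\la[b_-,\kappa_+],a_+\ra$, which equals $-\la[\kappa_+,a_+],b_-\ra$. For $\cR$, replace $h$ by $h+\kappa_+$ in $2\dv h-\la h,h\ra$. The last claim is clear from \eqref{dirac}.
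\end{proof}

Let $C$ be a T-duality and $A_\pm:=p_i^*V^i_\pm$. We write $\gric_i$ and $\cR_i$ for the pull-backs to $N$ of $\gric_{V^i_+,\dv_i}$ and $\cR_{V^i_+,\dv_i}$. When speaking of spinors we suppose that the $E_i$ have spin structures whose pull-backs are identified as spin structures of $A$; locally this can always be arranged. We then let $D_i$ be the operator \eqref{dirac} on $N$, formed with $\dv_i$ and with a frame coming from $M_i$. It satisfies $D_i\,p_i^*=p_i^*D_{\dv_i}$.

\begin{thm}\label{thm:curv}
For any T-duality between generalized pseudometrics in arbitrary CAs, and for any divergences $\dv_1$ and $\dv_2$,
\begin{align}
(\gric_2-\gric_1)(a_+,b_-)&=-\la[\kappa_+,a_+],b_-\ra,\label{dG}\\
\cR_2-\cR_1&=(\dv_1+\dv_2)\kappa_+,\label{dR}\\
D_2-D_1&=\tfrac12\kappa.\label{dD}
\end{align}
\end{thm}
\begin{proof}
By \eqref{Phi}, $\Phi$ is a tensor on $A_+\times A_-$. By \eqref{vert} this tensor takes values in $\cF_1\cap\cF_2=0$. Thus $\gric_{A_+,\dv_i}$ is a tensor by Lemma \ref{lem:ma}(1). Evaluating it on sections pulled back from $M_i$, we see that it equals $\gric_i$. Now \eqref{dG} follows from Lemma \ref{lem:ma}(4).

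Let $e$ and $\te$ be adapted frames pulled back from $M_1$ and $M_2$. At a given point of $N$ write $\theta_{ab}=\theta'_{ab}+\theta''_{ab}$, with $\theta'_{ab}\in p_1^*T^*M_1$ and $\theta''_{ab}\in p_2^*T^*M_2$. By \eqref{Phi} and \eqref{vert},
$$\Phi(\te_a,\te_b)+\eta(\theta_{ab})\in\cF_1,\qquad \Phi(\te_a,\te_b)\in\cF_2.$$
So $\Phi(\te_a,\te_b)+\eta(\theta''_{ab})$ lies in both $\cF_1$ and $\cF_2$, and vanishes. We also have $\eta(\theta',\theta')=\eta(\theta'',\theta'')=0$. Lemma \ref{lem:ma}(2) therefore gives
$$\cR(\te)-\cR(e)=-\eta(\theta'_{ab},\theta''^{ab})+\eta(\theta'_{ab},\theta''^{ab})=0$$
for every divergence on $A$. Both $\cR_i$ can thus be computed in the frame $e$, and \eqref{dR} follows from Lemma \ref{lem:ma}(4). Finally, \eqref{dD} follows from Lemma \ref{lem:ma}(3) and (4).
\end{proof}

\begin{rem}
The generalized type II equations of \cite[Section 7]{SV}, for a spinor $F$, consist of an algebraic self-duality condition and of
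$$D_{\dv}F=0,\qquad\cR=0,\qquad\gric(a_+,b_-)=\mathrm{const}\cdot(a_+F,b_-F).$$
Suppose that $p_2$ is onto, that $C$ matches the orientations of $V^i_+$, and that $p_1^*F_1=p_2^*F_2=:F$. If $(V^1_+,\dv_1,F_1)$ is a solution, Theorem \ref{thm:curv} shows that $(V^2_+,\dv_2,F_2)$ is a solution if and only if
$$[\kappa_+,\Gamma(A_+)]\subset\Gamma(A_+),\qquad(\dv_1+\dv_2)\kappa_+=0,\qquad\kappa F=0.$$
For Example \ref{ex:pull} we recover \cite[Theorems 5.6, 5.7, and 7.1]{SV}.
\end{rem}

\section{Dilaton and string background equations}

When $N$ is compact, the anomaly can be removed by integration. This requires a suitable density on $N$.

\subsection{Unimodularity}
Let $\sigma_i$ be positive half-densities on $M_i$ and let $\dv_i=\dv_{\sigma_i^2}$.

\begin{defn}
A non-degenerate Dirac relation is \emph{unimodular} if there is a positive density $\nu$ on $N$ with $\dv_1+\dv_2=2\dv_\nu$ on $A$.
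\end{defn}

If the $\sigma_i$ are multiplied by positive functions $f_i$, we can multiply $\nu$ by $p_1^*f_1\,p_2^*f_2$. So the condition does not depend on the $\sigma_i$, and one choice of $\nu$ extends to a bilinear expression $\nu(\sigma_1,\sigma_2)$, defined for all half-densities.

\begin{prop}\label{prop:unimod}
Every non-degenerate Dirac relation between exact CAs is unimodular.
\end{prop}
\begin{proof}
A positive density $\nu$ on $N$ can be written as $\nu=\nu_i\,p_i^*\sigma_i^2$, with $\nu_i$ a density on $\cF_i$. We fix $\nu$ by requiring
$$\nu_1(X_1,\dots,X_k)\,\nu_2(Y_1,\dots,Y_k)=|\det\omega(X_l,Y_m)|$$
for bases $X_l$ of $\cF_1$ and $Y_m$ of $\cF_2$.

Let $u$ and $\tilde u$ be sections of $A$, pulled back from $M_1$ and $M_2$ respectively, which agree at a point $x\in N$. Describe them as in Example \ref{ex:exact} by $(Z,\alpha_1,\alpha_2)$ and $(\tilde Z,\tilde\alpha_1,\tilde\alpha_2)$, viewing $\alpha_i,\tilde\alpha_i$ as 1-forms on $N$ which annihilate $\cF_i$. The field $Z$ preserves $\cF_1$ and $\tilde Z$ preserves $\cF_2$. Since a difference of divergences is a tensor, at $x$ we have
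$$(2\dv_\nu-\dv_1-\dv_2)u=\nu_1^{-1}\mathcal L_Z\nu_1+\nu_2^{-1}\mathcal L_{\tilde Z}\nu_2.$$
This is the trace, with respect to $\omega|_{\cF_1\times\cF_2}$, of
$$Z\,\omega(X,Y)-\omega([Z,X],Y)-\omega(X,[\tilde Z,Y])=(\mathcal L_Z\omega)(X,Y)+\omega(X,[W,Y]),$$
where $X\in\Gamma(\cF_1)$, $Y\in\Gamma(\cF_2)$, and $W=Z-\tilde Z$. We show that this expression vanishes at $x$.

Put $\beta=\alpha_2-\tilde\alpha_2$. Then $\beta(Y)=0$ and $\beta(X)=\omega(W,X)$ everywhere, and $\beta$ and $W$ vanish at $x$. We have $d\omega(Z,X,Y)=0$, and $\alpha_1$ and $\tilde\alpha_2$ are pulled back from $M_1$ and $M_2$. Hence, at $x$,
$$(\mathcal L_Z\omega)(X,Y)=d(\alpha_2-\alpha_1)(X,Y)=d\beta(X,Y)=-Y\beta(X).$$
On the other hand $\omega(X,[W,Y])=-Y\omega(X,W)=Y\beta(X)$ at $x$.
\end{proof}

\subsection{The Radon transform}
Let the $E_i$ be transitive CAs over closed connected manifolds, with generalized metrics $V^i_+$. The operators $\Delta_i:=\Delta_{V^i_+}$ are elliptic, because $\rho^t$ is injective and its image, being isotropic, meets $V^i_-$ trivially. The largest eigenvalue $\lambda_i$ of $\Delta_i$ is therefore simple, and it is the only eigenvalue with a positive eigenvector. We call this eigenvector, normalized in $L^2$, the \emph{ground state}. For exact CAs, $-2\lambda_i$ is Perelman's invariant of $(g_i,H_i)$ in the sense of \cite{OSW}, by \cite[Proposition 4.4]{SV}.

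Let $C$ be a unimodular T-duality with compact support. By transitivity the $p_i$ are submersions, and so they are onto. We define a map $K$ from half-densities on $M_1$ to half-densities on $M_2$ by fibre integration:
$$\sigma_2\,K\sigma_1=p_{2*}\,\nu(\sigma_1,\sigma_2).$$

\begin{thm}\label{thm:dil}
Under these assumptions, and in particular for every compactly supported T-duality between generalized metrics in exact CAs over closed connected manifolds, the following holds.
\begin{enumerate}
\item $\Delta_2K=K\Delta_1$ and $\lambda_1=\lambda_2$.
\item If $\sigma_i$ are the ground states, then $K\sigma_1$ is a positive multiple of $\sigma_2$, and
$$\int_{M_1}|\gric_{V^1_+,\sigma_1}|^2\,\sigma_1^2=\int_{M_2}|\gric_{V^2_+,\sigma_2}|^2\,\sigma_2^2.$$
\item If $\sigma>0$ satisfies $\gric_{V^1_+,\sigma}=0$ and $\Delta_1\sigma=\lambda\sigma$, then $K\sigma>0$ satisfies $\gric_{V^2_+,K\sigma}=0$ and $\Delta_2K\sigma=\lambda K\sigma$.
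\end{enumerate}
\end{thm}

The equations in (3) are the string background equations if $\lambda=0$, and their non-critical version otherwise.

\begin{proof}
For positive $\sigma_i$, Equation \eqref{dR} says $\cR_2-\cR_1=2\dv_\nu\kappa_+$. Integrating it against $\nu$ and using (F2), we get
$$\int_N\nu(\sigma_1,\Delta_2\sigma_2)=\int_N\nu(\Delta_1\sigma_1,\sigma_2).$$
By bilinearity this holds for all $\sigma_i$, so $\Delta_2K=K\Delta_1$. As $K$ preserves positivity, it sends the ground state to a positive multiple of the ground state, and $\lambda_1=\lambda_2$.

From now on the $\sigma_i$ are the ground states. By what we proved, and by symmetry,
\begin{equation}\label{push}
p_{i*}\nu=k\,\sigma_i^2,\qquad k=\textstyle\int_N\nu.
\end{equation}
By (F2) the functions $\cR_{V^i_-,\sigma_i}$ are constant. Applying \eqref{dR} to $V^i_-$, we see that $\dv_\nu\kappa_-$ is constant. Its integral against $\nu$ is zero, so
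\begin{equation}\label{divfree}
\dv_\nu\kappa_-=0.
\end{equation}

Write $G_i=\gric_i$ and $\la G,G'\ra=G_{a\bar b}G'^{a\bar b}$, so that $|G|^2=-\la G,G\ra$. For $x\in\Gamma(A_+)$ let $Lx(a_+,b_-)=\la[x,a_+],b_-\ra$, and let $\iota_xG\in\Gamma(A_-)$ be dual to $G(x,\cdot\,)$. We claim the contracted Bianchi identity
\begin{equation}\label{bianchi}
\dv_i(\iota_xG_i)=\la G_i,Lx\ra.
\end{equation}
The difference of the two sides is $C^\infty$-linear in $x$. It is thus enough to prove \eqref{bianchi} on $M_i$, and there it is enough to show that $\int\la G_i,Lx\ra\sigma_i^2=0$ for all $x\in\Gamma(V^i_+)$. The functional $S_{E_i}$ is invariant under the derivation $[x,\cdot\,]$. The contribution of the variation of $\sigma_i$ is a multiple of $\int\sigma_i\mathcal L_{\rho x}\sigma_i=0$, as $\sigma_i$ is an eigenvector. By (F3), the contribution of the variation of $V^i_+$ is our integral, up to a sign. This proves \eqref{bianchi}.

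We have $G_1-G_2=L\kappa_+$ by \eqref{dG}, and
$$\dv_1=\dv_\nu-\tfrac12\la\kappa,\cdot\,\ra,\qquad\dv_2=\dv_\nu+\tfrac12\la\kappa,\cdot\,\ra.$$
Hence \eqref{bianchi} gives
\begin{align*}
|G_2|^2-|G_1|^2&=\la G_1+G_2,L\kappa_+\ra\\
&=\dv_\nu\iota_{\kappa_+}(G_1+G_2)+\tfrac12(G_2-G_1)(\kappa_+,\kappa_-)\\
&=\dv_\nu\iota_{\kappa_+}(G_1+G_2)-\tfrac14\,\kappa_-\cdot\la\kappa_+,\kappa_+\ra.
\end{align*}
By \eqref{divfree} the last line integrates to zero against $\nu$. Together with \eqref{push} this proves (2). In (3), $\sigma$ is a multiple of the ground state, so the claim follows from (1) and (2).
\end{proof}

\section{Generalized Ricci flow}

A fixed Dirac relation can remain a T-duality along \eqref{flow} only if $\gric_1=\gric_2$. We now show that the right-hand side of \eqref{dG} can be absorbed by moving the relation. Throughout this section the $E_i$ are exact, and $M_i$ and $N$ are closed.

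\subsection{Moving a Dirac relation}
A time-dependent section $s$ of $E=\overline{E_1}\times E_2$ generates, through the equation $\dot u=-[s,u]$, automorphisms $\Psi_t$ of $E$ covering the flow of $\rho(s)$. If $C_0$ is a non-degenerate Dirac relation then so is $C_t=\Psi_tC_0$ for small $t$. We use $\Psi_t$ to identify the anchored bundles $C_t\to N_t$ with $C_0\to N$.

Write $s|_{N_t}=(s_1,s_2)$, with both components viewed as sections of $A$. The \emph{velocity} of $C_t$ is $\zeta:=s_2-s_1$, i.e.\ $\la\zeta,u\ra=\la s,u\ra_E$ for $u\in C_t$. A section with zero velocity lies in the relation and so preserves it. Consequently, we can replace $s$ by any section with the same velocity without changing the family $C_t$.

Choose frames $e_\alpha$ of $E_1$ and $\te_\alpha$ of $E_2$. In the product frame, \eqref{br} reads
\begin{equation}\label{T}
\begin{gathered}
\la[s,u],v\ra_E=\la s\cdot u,v\ra_E+T(u,v),\\
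T(u,v):=c(s,u,v)-\la u\cdot s,v\ra_E+\la v\cdot s,u\ra_E,
\end{gathered}
\end{equation}
and $T$ is a tensor in $u$ and $v$. In $A$ we have $\te_\alpha=O_\alpha{}^\beta e_\beta$ for a time-dependent matrix $O$. We set $B_{\alpha\beta}:=\dot O_\alpha{}^\gamma O_{\beta\gamma}$. In the next lemma components refer to the frame $\te_\alpha$ of $A$, we write $\partial_\alpha=\rho(\te_\alpha)$, and $L_k$ stands for any linear differential expression of order at most $k$ in $s|_{N_t}$.

\begin{lem}\label{lem:var}
For time-independent frames and divergences,
$$B_{\alpha\beta}=\partial_\beta\zeta_\alpha-\partial_\alpha\zeta_\beta+L_0,\qquad \dot\kappa_\alpha=\partial^\beta B_{\beta\alpha}+L_1.$$
\end{lem}
\begin{proof}
Let $u,v\in C_t$ be transported by $\Psi_t$, and let $u'$ be the time derivative of the components of $u$ at the moving point. By \eqref{T}, $\la u',v\ra_E=-T(u,v)$. Differentiating $u_1^\beta=u_2^\alpha O_\alpha{}^\beta$ gives $\la u',v\ra_E=-B(u,v)$. So $B=T|_{C_t}$, which is the first formula.

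For the second one we differentiate
$$\kappa_\alpha=\dv_2\te_\alpha-O_\alpha{}^\beta\dv_1e_\beta-e_\beta\cdot O_\alpha{}^\beta.$$
The functions $\dv_2\te_\alpha$ and $\dv_1e_\beta$ come from $M_1\times M_2$ and change at the rate $L_0$. The matrix $O$, and with it the vector fields $\rho(e_\beta)$ on $N$, change at the rate $L_1$. What remains is $-e_\beta\cdot\dot O_\alpha{}^\beta=-\partial^\beta B_{\alpha\beta}+L_1$.
\end{proof}

\subsection{Persistence of T-duality}
We use two standard facts about sections of a vector bundle over a closed manifold. Let $\Box$ be a second order operator, possibly time-dependent, whose principal symbol is that of the Laplacian of a Riemannian metric times the identity.
\begin{itemize}
\item[(P1)] A quasilinear second order system $\dot z=Q(t,z)$ has a smooth solution for a short time, if the linearization of $Q$ at the initial data is such an operator \cite[Chapter 15]{Ta}.
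\item[(P2)] If $\psi$ is smooth, $|\dot\psi-\Box\psi|\le\mathrm{const}\,(|\psi|+|\nabla\psi|)$, and $\psi(0)=0$, then $\psi=0$. Indeed, ellipticity gives $(\partial_t-\Box)|\psi|^2\le\mathrm{const}\,|\psi|^2$, and the maximum principle applies.
\end{itemize}
For a frame of $A$ adapted to a generalized metric, with the anchors $\partial_\alpha$, we shall take
$$\Box=\partial^c\partial_c-\partial^{\bar c}\partial_{\bar c}=\textstyle\sum_\alpha\partial_\alpha^2.$$
This is elliptic since $\rho:A\to TN$ is onto.

\begin{thm}\label{thm:flow}
Let $V^i_+(t)$, $0\le t<t_1$, be generalized metrics in exact CAs over closed manifolds, solving \eqref{flow} with the divergences given by some smooth families $\sigma_i(t)$ of positive half-densities. Let $C_0$ be a T-duality between $V^1_+(0)$ and $V^2_+(0)$ with compact support.
\begin{enumerate}
\item For some $\epsilon>0$, $C_0$ extends to a smooth family $C_t$, $0\le t\le\epsilon$, of T-dualities between $V^1_+(t)$ and $V^2_+(t)$, moving with the velocity $\kappa_--\kappa_+$.
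\item If $\kappa=0$ at $t=0$ and $\dot\sigma_i=\Delta_{V^i_+}\sigma_i$, then $C_0$ itself is a T-duality with $\kappa=0$ for all $t<t_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a non-degenerate $C_t$ which need not be a T-duality. Its algebroid $A$ has two generalized metrics $A^i_+=p_i^*V^i_+(t)$, with the orthogonal projections $P_i$. The subscripts $\pm$ will refer to $A^1_+$. We regard
$$q:=P_2-P_1$$
as a symmetric bilinear form on $C_t\cong C_0$. Fix a connection $\nabla$ on $C_0$ and define $y\in\Gamma(A)$ by $\la y,u\ra=(\nabla_{\rho e^\alpha}q)(e_\alpha,u)$. In the spirit of DeTurck \cite{DT}, we solve
\begin{equation}\label{mcf}
\zeta=\kappa_--\kappa_+-2y
\end{equation}
and then prove that $q=0$.

\emph{Step 1: solving \eqref{mcf}.}
Identify a tubular neighbourhood $\pi:U\to N$ with the normal bundle. By the relative Poincar\'e lemma there is a splitting $E|_U=TU\oplus T^*U$ with zero 3-form in which $C_0=TN\oplus\on{Ann}(TN)$. A section $z$ of $C_0^*$ is a pair consisting of a normal vector field $v$ and a 1-form $\alpha$ on $N$. Put $s(z)=v+\pi^*\alpha$, with $v$ extended constantly along the fibres. These sections satisfy $[s(z),s(z')]=0$.

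For a path $z_t$ with $z_0=0$, the section $s(\dot z_t)$ thus generates the translation by $v_t$ composed with the $B$-field transformation by $\pi^*d\alpha_t$. This automorphism fixes $s(\dot z_t)$, so the velocity of $C_t$, as a section of $C_0^*$, is $\dot z_t$. For small $t$ we can cut off $s(\dot z_t)$ away from $N$ without affecting $C_t$. As $C_t$ depends pointwise on the 1-jet of $z_t$, Equation \eqref{mcf} is a quasilinear second order system $\dot z=Q(t,z)$.

We linearize $Q$ at $t=0$, $z=0$, where $q=0$, using adapted frames. The variation of $q$ has the components $q'_{a\bar b}=B_{a\bar b}$ and $q'_{ab}=q'_{\bar a\bar b}=0$. By Lemma \ref{lem:var}, up to terms of order at most 1 in $z$,
$$\kappa'_\alpha=\partial^cB_{c\alpha}+\partial^{\bar c}B_{\bar c\alpha},\qquad y'_a=-\partial^{\bar c}B_{\bar ca},\qquad y'_{\bar b}=\partial^cB_{c\bar b}.$$
The components of the right-hand side of \eqref{mcf} are $-\kappa_a-2y_a$ and $\kappa_{\bar b}-2y_{\bar b}$. In both cases the leading part of the linearization is
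$$-\textstyle\sum_\beta\partial_\beta B_{\beta\alpha}=\Box z_\alpha-\partial_\alpha\sum_\beta\partial_\beta z_\beta.$$
Let $h(z)=\sum_\beta(\nabla_{\partial_\beta}z)(\te_\beta)$, computed with an adapted frame at $t=0$. By (P1) the system
$$\dot z=Q(t,z)+dh(z)\circ\rho,\qquad z_0=0$$
has a smooth solution on some interval $[0,\epsilon]$. The added term is the velocity of the section $\rho^td\hat h$ of $E$, where $\hat h$ extends $h(z)$ from $N_t$. Since $[\rho^td\hat h,\cdot\,]=0$, subtracting this section from $s$ does not change $\Psi_t$. We have solved \eqref{mcf}. We shrink $\epsilon$ so that $q$ stays small.

\emph{Step 2: comparing the Ricci tensors.}
In this step and the next one, $\equiv$ means equality up to an error bounded by $\mathrm{const}\,(|q|+|\nabla q|)$, locally uniformly on $N\times[0,\epsilon]$. As $q$ is smooth, any expression vanishing to second order in $q$ is $\equiv0$ together with its first and second derivatives along $N$.

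Let $f_\alpha$ be the pull-back of a frame adapted to $V^1_+(t)$. In these two steps components refer to $f_\alpha$, and $\partial_\alpha=\rho(f_\alpha)$. From $q=P_1q+qP_1+q^2$ we see that $q_{ab}$ and $q_{\bar a\bar b}$ are $O(q^2)$. Orthonormalizing $P_2f_a$ and $(1-P_2)f_{\bar a}$ we get a frame adapted to $A^2_+$:
$$\tf_a=f_a+q_a{}^{\bar c}f_{\bar c}+O(q^2),\qquad \tf_{\bar a}=f_{\bar a}-q_{\bar a}{}^cf_c+O(q^2).$$
We want to compute
$$\Gamma_{a\bar b}:=\gric_2(\tf_a,\tf_{\bar b})-\gric_1(f_a,f_{\bar b}).$$

By \eqref{Phi} and \eqref{vert}, $\Phi(f_a,f_{\bar b})\in\cF_1$ and $\Phi(\tf_a,\tf_{\bar b})\in\cF_2$, and their difference is $\equiv0$. The $\cF_i$ are subbundles with zero intersection, so both vectors are $\equiv0$. Lemma \ref{lem:ma}(1) and (4) now give
$$\Gamma_{a\bar b}\equiv\gric_{A^2_+,\dv_1}(\tf_a,\tf_{\bar b})-\gric_{A^1_+,\dv_1}(f_a,f_{\bar b})-\la[\kappa_+,f_a],f_{\bar b}\ra.$$
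On the vectors of an adapted frame, \eqref{gric} equals $f^c\cdot c_{\bar bac}-f_{\bar b}\cdot\dv f_a$ plus a polynomial in $c_{\alpha\beta\gamma}$ and $\dv f_\alpha$. By \eqref{change}, passing from $f$ to $\tf$ adds $\partial_aq_{c\bar b}-\partial_cq_{a\bar b}$ to $c_{\bar bac}$ and $\partial^{\bar c}q_{a\bar c}$ to $\dv f_a$, up to terms whose first derivatives are $\equiv0$. The difference of the first two terms above is therefore
$$\equiv-\partial^c\partial_cq_{a\bar b}+\partial_ay_{\bar b}-\partial_{\bar b}y_a\equiv-\partial^c\partial_cq_{a\bar b}-\la[y,f_a],f_{\bar b}\ra,$$
and so
$$\Gamma_{a\bar b}\equiv-\partial^c\partial_cq_{a\bar b}-\la[\kappa_++y,f_a],f_{\bar b}\ra.$$
By (F1) we can also compute $\Gamma$ with $V^i_+$ and $V^i_-$ exchanged. This reverses the signs of $q$ and $y$, and gives
$$\Gamma_{a\bar b}\equiv\partial^{\bar c}\partial_{\bar c}q_{a\bar b}+\la[\kappa_--y,f_a],f_{\bar b}\ra.$$
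Adding the two results and using \eqref{mcf}, we obtain
\begin{equation}\label{Gamma}
2\Gamma_{a\bar b}\equiv-\Box q_{a\bar b}+\la[\zeta,f_a],f_{\bar b}\ra.
\end{equation}

\emph{Step 3: the evolution of $q$.}
Let $P$ be the orthogonal projection of $E$ to $V^1_+\times V^2_+$, so that $q(u,v)=\la Pu,v\ra_E$ on $C_t$. Then $\dot q(u,v)=\la P'u,v\ra_E$, where $P'$ is the commutator of $\partial_t+[s,\cdot\,]$ with $P$. The bundle map $P'$ exchanges the image and the kernel of $P$. The vectors $f_\alpha\in C_t$ differ by $O(q)$ from the vectors $(f_\alpha,\tf_\alpha)\in E$, which lie in this image or in this kernel. Hence
$$\dot q(f_a,f_b)\equiv0\equiv\Box q_{ab},\qquad \dot q(f_{\bar a},f_{\bar b})\equiv0\equiv\Box q_{\bar a\bar b}.$$
For the mixed components, \eqref{flow} and \eqref{T}, in adapted frames of the $E_i$, give
$$\dot q(f_a,f_{\bar b})\equiv-2\Gamma_{a\bar b}+T(f_a,f_{\bar b}).$$
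On $C_t$ we have $T=T_2-T_1$, where $T_i$ is the same expression as $T$, formed in $A$ with $s_i$ and with the frame coming from $M_i$. These frames are adapted, so \eqref{br} gives
$$T_1(f_a,f_{\bar b})=\la[s_1,f_a],f_{\bar b}\ra,\qquad T_2(\tf_a,\tf_{\bar b})=\la[s_2,\tf_a],\tf_{\bar b}\ra.$$
Thus $T(f_a,f_{\bar b})\equiv\la[\zeta,f_a],f_{\bar b}\ra$. With \eqref{Gamma} we conclude that $\dot q\equiv\Box q$. By (P2), $q=0$, hence $y=0$, and (1) is proved.

\emph{Step 4: the evolution of $\kappa$.}
Take the family from (1), under the assumptions of (2). We can choose $s$ with $s|_{N_t}=(0,\zeta)$, where $\zeta=\kappa_--\kappa_+$. Let $\equiv$ now allow errors bounded by $\mathrm{const}\,(|\kappa|+|\nabla\kappa|)$. We use the notation of Lemma \ref{lem:var}, with frames adapted at the time considered, and put $m=\partial^c\kappa_c$.

Apply Theorem \ref{thm:curv} both to $V^i_+$ and to $V^i_-$. By (F1) and (F2) we get $\la[\kappa,a_+],b_-\ra=0$ and $(\dv_1+\dv_2)\kappa=0$. Up to terms linear in $\kappa$ and containing no derivatives of it, these identities and \eqref{dR} read
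$$\partial_a\kappa_{\bar b}=\partial_{\bar b}\kappa_a,\qquad\partial^{\bar c}\kappa_{\bar c}=-m,\qquad\cR_2-\cR_1=2m.$$
Differentiating, we find $\partial^{\bar c}\partial_{\bar c}\kappa_a\equiv-\partial_am$ and $\partial^c\partial_c\kappa_{\bar b}\equiv\partial_{\bar b}m$. The evolution of $\sigma_i$ changes $\dv_iu$ at the rate $2u\cdot\cR_i$. Lemma \ref{lem:var} therefore gives
$$\dot\kappa_\alpha\equiv\partial^\beta(\partial_\alpha\zeta_\beta-\partial_\beta\zeta_\alpha)+4\partial_\alpha m\equiv2\partial_\alpha m-\partial^\beta\partial_\beta\zeta_\alpha\equiv\Box\kappa_\alpha,$$
where we used $\zeta_a=-\kappa_a$ and $\zeta_{\bar b}=\kappa_{\bar b}$. By (P2), $\kappa=0$, and so $C_t=C_0$ on $[0,\epsilon]$. For the fixed relation $C_0$ the conditions $q=0$ and $\kappa=0$ are closed in $t$, and the argument can be restarted at any time when they hold. They thus hold on $[0,t_1)$.
\end{proof}

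\begin{rem}
On closed manifolds the flows $V^i_+(t)$ exist for a short time \cite{SSV}. Part (1) also gives the persistence of T-duality for arbitrary divergences, because a change of $\dv_i$ alters \eqref{flow} only by the inner derivation in Lemma \ref{lem:ma}(4).
\end{rem}

\section{Dressing cosets without an invariant complement}

We turn to the second problem of \cite{SV}. The CAs and the signatures are again arbitrary.

\subsection{Setup}
Let $\mathsf S$ be a connected Lie group with the Lie algebra $\s$, and $E\to M$ a CA. Let $\chi:\s\to\Gamma(E)$ be a bracket-preserving linear map, injective at each point, whose image spans an isotropic subbundle $\s_E$. Then $\s$ acts on $E$ by $[\chi(s),\cdot\,]$. A \emph{degenerate pseudometric} is an invariant subbundle $W_+\subset E$ such that
$$W_+\cap W_-=\s_E,\qquad\text{where }W_-:=W_+^\perp.$$
We call a divergence \emph{weakly equivariant} if
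$$\dv\chi(s)=-\Tr_\s\on{ad}_s,\qquad\chi(s)\cdot\dv u=\dv[\chi(s),u]\qquad\forall s\in\s,\ u\in\Gamma(\s_E^\perp).$$
It is \emph{equivariant} if the second condition holds for all $u\in\Gamma(E)$. The theorems of \cite{SV} require an equivariant divergence and an invariant complement of $\s_E$ in $W_+$.

\begin{example}
Let $\s\subset\mathfrak k$ be Lie algebras and $g$ an $\s$-invariant non-degenerate symmetric form on $\mathfrak k/\s$. The graph of $g$ is a degenerate pseudometric in $\mathfrak k\ltimes\mathfrak k^*$, isomorphic to $\mathfrak k$ as an $\s$-module. It has no invariant complement of $\s$ for the non-reductive homogeneous spaces of \cite{FR}.
\end{example}

Let $\tau^*E\to M'$ be a CA-pullback on which the action of $\s$ integrates to an action of $\mathsf S$, free and proper on $M'$. Let $\pi:M'\to M'/\mathsf S$ be the projection. The reduced CA is $E_\redu=\tau^*(\s_E^\perp/\s_E)/\mathsf S$, with the operations induced from the invariant sections of $\tau^*\s_E^\perp$. It contains the generalized pseudometric $\tau^*(W_+/\s_E)/\mathsf S$.

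\subsection{The corrected divergence}
Choose \emph{any} complement $V_+$ of $\s_E$ in $W_+$. It is a generalized pseudometric in $E$, and $\s_E^\perp=V_+\oplus W_-$. As $W_+$ is invariant, $[\chi(s),u_+]_-$ lies in $\s_E$, and it is $C^\infty$-linear in $u$. So
$$\dv^\sharp u:=\dv u-\Tr_\s\bigl(s\mapsto\chi^{-1}[\chi(s),u_+]_-\bigr)$$
is a divergence. It coincides with $\dv$ if $V_+$ is invariant.

\begin{thm}\label{thm:dress}
A weakly equivariant divergence induces a divergence on $E_\redu$, and the resulting curvatures satisfy
$$\pi^*\gric_\redu=\tau^*\bigl(\gric_{V_+,\dv^\sharp}|_{V_+\times W_-}\bigr),\qquad\pi^*\cR_\redu=\tau^*\cR_{V_+,\dv^\sharp}.$$
In the first formula the arguments on the left are taken modulo $\s_E$.
\end{thm}
\begin{proof}
The expression $\chi(s)\cdot\dv u-\dv[\chi(s),u]$ is $C^\infty$-linear in $u$, so weak equivariance is preserved by CA-pullbacks. The same is true for the definition of $\dv^\sharp$, and for $\gric$ and $\cR$ (Theorem \ref{thm:curv} and Example \ref{ex:pull}). We can thus suppose that $\tau$ is the identity.

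Call $u\in\Gamma(\s_E^\perp)$ \emph{basic} if $[\chi(s),u]\in\Gamma(\s_E)$ for all $s$. Equivalently, $u$ is the sum of an invariant section of $\s_E^\perp$ and of a section of $\s_E$. It defines a section $\bar u$ of $E_\redu$. For a basic $u$ we have
$$[f\chi(s),u]=-[u,f\chi(s)]=f[\chi(s),u]-(u\cdot f)\chi(s)\in\Gamma(\s_E).$$
Hence basic sections are closed under the bracket, and $u\mapsto\bar u$ preserves brackets, pairings, and the action on invariant functions. As $W_\pm$ are invariant, $u_\pm$ are basic too, and their classes are $\bar u_\pm$.

For a basic $u$ set
$$\delta u:=\dv u-\Tr_\s\bigl(s\mapsto\chi^{-1}[\chi(s),u]\bigr).$$
If $u=f^k\chi(s_k)$ for a basis $s_k$ of $\s$, both terms equal $\chi(s_k)\cdot f^k-f^k\Tr_\s\on{ad}_{s_k}$, so $\delta u=0$. If $u$ is invariant, $\delta u=\dv u$ is an invariant function. So $\dv$ descends to a divergence $\dv_\redu$, and $\delta u=\pi^*\dv_\redu\bar u$ for all basic $u$. For a basic section $u$ of $V_+$ we have $[\chi(s),u]_-=[\chi(s),u]$, and therefore
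$$\dv^\sharp u=\delta u=\pi^*\dv_\redu\bar u.$$

Take basic sections $a_+\in\Gamma(V_+)$ and $b_-\in\Gamma(W_-)$, and a basic frame $e_a$ of $V_+$. Compute the trace in \eqref{gric} using $e_a$, and write $c_{ab\bar c}c^{ab\bar c}$ in \eqref{scal} as $\la[e_a,e_b]_-,[e^a,e^b]_-\ra$. Every section that occurs is then basic, and the divergence is applied only to sections of $V_+$. Each term is thus the pull-back of the corresponding term in $E_\redu$.
\end{proof}

Consequently, if $\gric_{V_+,\dv^\sharp}|_{V_+\times W_-}$ and $\cR_{V_+,\dv^\sharp}$ vanish, then all the reductions solve the generalized string background equations. If a family $W_+(t)$ of degenerate pseudometrics moves by this tensor as in \eqref{flow}, then all the reductions solve the generalized Ricci flow.

\begin{rem}
For an equivariant $\dv$, the type II statement \cite[Theorem 7.2]{SV} extends in the same way, with $\dv^\sharp$ in $\gric$ and $\cR$ and with $\dv$ in the Dirac operator. Indeed, the reduction of spinors and of $D_{\dv}$ in \cite[\S6.5]{SV} does not involve $V_+$, and $\s_E$ annihilates the spinors used there.
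\end{rem}

\subsection{The Riemannian case without spectators}
In this case no assumption on the divergence, such as the unimodularity of $\s$, is needed.

\begin{prop}\label{prop:auto}
Let $E=\g$ be a quadratic Lie algebra and suppose that $W_+/\s$ is a generalized metric in $\s^\perp/\s$. Then a weakly equivariant divergence exists.
\end{prop}
\begin{proof}
Put $\s_{-1}=\s^\perp$, $\s_0=\s$, and $\s_{k+1}=\{s\in\s_k\mid[s,\s^\perp]\subset\s_k\}$ for $k\ge0$. These are $\s$-modules, and the bracket gives injective module maps
$$\s_k/\s_{k+1}\to\on{Hom}(\s^\perp/\s,\ \s_{k-1}/\s_k).$$
The module $\s^\perp/\s$ has an invariant Euclidean metric, so by induction every $\s_k/\s_{k+1}$ has one. Let $\mathfrak n=\bigcap_k\s_k$. We get $\Tr_\s\on{ad}_s=\Tr_{\mathfrak n}\on{ad}_s$ for $s\in\s$, and also $[\s^\perp,\mathfrak n]\subset\mathfrak n$. Set $\dv u=-\Tr_{\mathfrak n}\on{ad}_u$ for $u\in\s^\perp$, and extend it linearly to $\g$. For $s\in\s$ and $u\in\s^\perp$, $\dv[s,u]$ is the trace of a commutator and vanishes.
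\end{proof}

As soon as one reduction exists, Theorem \ref{thm:dress} shows that $\gric_{V_+,\dv^\sharp}|_{V_+\times W_-}$ descends to an $\s$-invariant tensor independent of $V_+$. It is then a vector field on the manifold of invariant generalized metrics in $\s^\perp/\s$. This single ODE gives the generalized Ricci flow of all the Riemannian dressing cosets associated with $(\g,\s)$.

\section{Examples: round spheres}

The dualities in this section are transformations of B\"acklund type; see \cite{DR} for such transformations as defects of $\sigma$-models. What we prove about them is that they lie outside PL T-duality.

\subsection{The relation}
Let $M_1=M_2=S^n\subset\R^{n+1}$ be the unit sphere, $n\ge2$, with $H=0$ and with $r^2$ times the standard metric. For $0<\ell<\pi$ set
$$N=\{(x,y)\mid x\cdot y=\cos\ell\},\qquad\omega=r^2\textstyle\sum_kdx^k\wedge dy^k.$$
Let $\xi$ be the tangent, at either end, of the shortest arc from $x$ to $y$, of unit length in $\R^{n+1}$. The vectors tangent to $N$ are $Z=(\lambda\xi+z,\lambda\xi+w)$ with $\lambda\in\R$ and $z,w\in\{x,y\}^\perp$, and
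$$\omega(Z,Z')=r^2(z\cdot w'-w\cdot z').$$
In Example \ref{ex:exact} take $\alpha_1=\pm r^2(\lambda\xi+z)$ and $\alpha_2=\pm r^2(\lambda\xi+w)$. The condition defining $C$ becomes $w=\pm z$, and these elements span $C$. So $C$ is a T-duality. After the identification $V^i_\pm\cong TS^n$ it acts on $V_\pm$ by
$$\lambda\xi+z\mapsto\lambda\xi\pm z.$$
The transform $K$ is a constant multiple of the average over the spheres of radius $\ell$.

\begin{prop}\label{prop:notPL}
There are no divergences, even locally defined, for which $\gric_1=\gric_2$ on a non-empty open subset of $N$.
\end{prop}
\begin{proof}
Suppose the contrary, and view $\gric_i$ as bilinear forms on $TS^n$. Let first $n=2$. Let $X$ and $Y$ be the vector fields on $N\cong SO(3)$ which rotate the pair $(x,y)$ about $x$ and about $y$. Let $m$ be the matrix of $\gric_1$ in the oriented orthonormal basis at $x$ starting with $\xi$. The matrix of $\gric_2$ in the analogous basis at $y$ is $m\on{diag}(1,-1)$. As the two forms depend only on $x$ and only on $y$ respectively, we get
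$$Xm=mJ-Jm,\qquad Ym=-mJ-Jm,$$
where $J$ is the rotation by $\pi/2$. The two linear operators on the right commute. So $m$ is annihilated by $[X,Y]$, $[X,[X,Y]]$, and $[Y,[X,Y]]$. These span $TN$, because $X$ and $Y$ are independent invariant vector fields on $SO(3)$. Thus $m$ is locally constant, $0=(X+Y)m=-2Jm$, and $m=0$.

For a general $n$ we apply this to the great 2-spheres through $x$ and $y$. We find that $\gric_1$ vanishes on an open set of tangent 2-planes, and hence on an open subset of $S^n$.

Write $\dv_1$ as the Riemannian divergence plus $\la e,\cdot\,\ra$, and put $v=\rho(e_+)$. For the Riemannian divergence $\gric$ is the Ricci tensor, and $\rho[b_-,a_+]_+=\nabla_{\rho b_-}\rho a_+$ with $\nabla$ the Levi-Civita connection \cite[Proposition 3.3]{SV}. By Lemma \ref{lem:ma}(4), $\gric_1=0$ then says that $\nabla v$ is a non-zero constant multiple of the identity. This implies that the curvature tensor annihilates $v$. On a sphere this forces $v=0$, a contradiction.
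\end{proof}

In a PL T-duality the fibres of the two CAs are identified through a common CA, and by Theorem \ref{thm:dress} this identification matches the Ricci tensors of suitable divergences. So $C$ is not, even locally, a PL T-duality. Nor is it an equivariant PL T-duality with a weakly equivariant divergence. The latter class contains all the equivariant dualities of \cite{SV} and, by Proposition \ref{prop:auto}, all Riemannian dressing cosets without spectators.

Proposition \ref{prop:notPL} also shows that $\kappa\ne0$ for all divergences, and that the relation in Theorem \ref{thm:flow}(1) cannot be kept fixed.

\subsection{The flow}
We use the Riemannian densities, so that $\frac{d}{dt}r^2=-2(n-1)$. Let $\xi_\pm\in\Gamma(A_\pm)$ correspond to $\xi$. The covariant derivative of $\xi$ along $Z$ is $(w-z\cos\ell)/\sin\ell$ at $x$ and $(w\cos\ell-z)/\sin\ell$ at $y$. Taking traces with $w=\pm z$, we get
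$$\dv_2\xi_\pm=-\dv_1\xi_\pm=(n-1)\frac{\cos\ell\mp1}{\sin\ell}.$$
The remaining components of $\kappa$ vanish by the $O(n-1)$-symmetry.

View $\lambda$ as a 1-form on $N$; then $\omega=-r^2\sin\ell\,d\lambda$. We move $x$ and $y$ along their great circle and change $\omega$ by a multiple of $d\lambda$. The components of the equation $\zeta=\kappa_--\kappa_+$ along $\frac12(\xi_+-\xi_-)$ and $\frac12(\xi_++\xi_-)$ are then
$$r^2\dot\ell=-2(n-1)\cot\ell,\qquad-\frac{d}{dt}(r^2\sin\ell)=\frac{2(n-1)}{\sin\ell}.$$
Both hold if
$$r^2\cos\ell=\mathrm{const},$$
in agreement with Theorem \ref{thm:flow}. For $\ell=\pi/2$, where $K$ is the Funk transform, this solution lives as long as the Ricci flow. For any other $\ell$ its support collapses to the diagonal or to the antidiagonal while the sphere still has a positive radius.

\end{document}
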